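\documentclass[10pt, a4paper, reqno, english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\def\xb{\mathbf{x}}
\def\yb{\mathbf{y}}
\def\zb{\mathbf{z}}
\def\rb{\mathbf{r}}
\def\sv{\mathbf{s}}
\def\eb{\mathbf{e}}
\def\lb{\boldsymbol{\ell}}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ve{\varepsilon}
\newcommand\lt{\lessapprox}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Mazur's conjecture on $abc$ triples below exponent two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Mazur's conjecture on the number of $abc$ triples with $\rad(abc)<c^{\lambda}$ for all $\lambda\ge 125/63$, passing the threshold $\lambda=2$ reached by Kane. We also show that the trivial exponent for the exceptional set in the $abc$ conjecture can be halved as $\lambda\to0$.
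\end{abstract}

\maketitle

\section{Introduction}

The $abc$ conjecture says that, for $\lambda<1$, the counting function
\[N_{\lambda}(X)=\#\{(a,b,c)\in\NN^3:\ a+b=c\le X,\ \gcd(a,b)=1,\ \rad(abc)<c^{\lambda}\}\]
is bounded. For $1<\lambda\le3$, a conjecture of Mazur~\cite{Mazur} predicts that $N_\lambda(X)=X^{\lambda-1+o(1)}$. The lower bound is due to Granville and Kane, see \cite[Thm.~1]{Kane}. Kane also proved that $N_\lambda(X)\ll X^{\lambda-1+\ve}+X^{1+\ve}$, which settles the case $\lambda\ge2$.

For $\lambda<2$, the trivial bound $X^{2\lambda/3+\ve}$ was first improved, near $\lambda=1$, by Browning, Lichtman and Teräväinen~\cite{BLT} (see also Li~\cite{Li}). Bernert~\cite{Bernert} obtained the exponent $(23\lambda+3)/40$, which is nontrivial for $\lambda>9/11$, and the joint paper~\cite{BBLT} reaches the exponent $3/5$ for $\lambda<1$. None of these bounds has the conjectured exponent. Our main result gives the true exponent in a range below $2$.

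\begin{theorem}\label{thm:mazur}
For $\lambda\in(0,3]$ we have
\[N_\lambda(X)\ll X^{\lambda-1+\ve}+X^{62/63+\ve}.\]
Consequently, $N_\lambda(X)=X^{\lambda-1+o(1)}$ for all $\lambda\in[125/63,3]$.
\end{theorem}

Mazur's original conjecture imposes separate conditions $\rad(a)\le a^\alpha$, $\rad(b)\le b^\beta$, $\rad(c)\le c^\gamma$. Theorem~\ref{thm:mazur} and Kane's lower bound prove this version whenever $\alpha+\beta+\gamma\ge125/63$.

The simpler estimates in the proof give a bound that is better than those of \cite{BBLT} and \cite{Kane} for all $\lambda\in(17/13,2)$.

\begin{theorem}\label{thm:middle}
For $\lambda\in(0,2)$ we have $N_\lambda(X)\ll X^{(\lambda+2)/4+\ve}$.
\end{theorem}

Our last result concerns small $\lambda$, where $N_\lambda(X)$ counts the exceptions to the weak (polynomial) form of the $abc$ conjecture. Here we halve the trivial exponent.

\begin{theorem}\label{thm:small}
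For every $\eta>0$ there is a $\lambda_0>0$ such that $N_\lambda(X)\ll X^{(1/3+\eta)\lambda}$ for all $\lambda\in(0,\lambda_0)$.
\end{theorem}

The new range in Theorem~\ref{thm:mazur} is short, and we obtain nothing new at $\lambda=1$. The point is that $\lambda=2$ is a barrier for the earlier method. Each triple gives a point on the threefold $x_1y_1^2+x_2y_2^2+x_3y_3^2=0$, which is fibred in lines and in conics (compare Le Boudec~\cite{LB}). If all six variables have size $X^{1/3}$, each fibration has about $X$ fibres, with $O(X^\ve)$ points on each. As Kane observes at the end of \cite{Kane}, to go further one has to show that many fibres contain no relevant point at all.

To do this, we draw a line of small height through $\yb$, a standard device from \cite{HB02}, and take its second intersection with the conic. The two points form a $2\times2$ matrix, which we factor. The equation then becomes an incidence between a line, depending on one factor, and a point, depending on the other, in a plane over $\ZZ/q\ZZ$. The lines turn out to be essentially distinct, and a variant of Vinh's incidence bound~\cite{Vinh} saves a power of $X$. Pascadi~\cite{Pascadi} has used the action of $2\times2$ matrices modulo $q$ to pass a similar barrier for Kloosterman sums.

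\subsection*{Notation} By $x\sim X$ we mean $X\le x<2X$. Bounds involving $\ve$ hold for every $\ve>0$, and $A\lt B$ stands for $A\ll X^\ve B$. Implied constants may depend on $\lambda$, $\eta$ and $\ve$, and $X$ is large. For $u,v\in\ZZ^2$ we put $u\wedge v=u_1v_2-u_2v_1$.

\section{A reduction to a threefold}

Splitting dyadically, we only need to count triples with $X/2<c\le X$. Write $(a,b,-c)=(x_1y_1^2,x_2y_2^2,x_3y_3^2)$ with $x_i$ squarefree and $y_i\ge1$. Put $r_i=\gcd(x_i,y_i)$ and $s_i=y_i/\rad(y_i)$. Then
\[\rad(abc)=\prod_i\frac{|x_i|y_i}{r_is_i},\qquad r_i\mid n_i\mid y_i,\quad\text{where } n_i:=s_i\rad(r_is_i).\]

Given parameters $X_i,Y_i,R_i,S_i\in[1,X]$, a \emph{solution} is a pair $\xb,\yb\in\ZZ^3$ with
\[x_1y_1^2+x_2y_2^2+x_3y_3^2=0,\qquad |x_i|\sim X_i,\quad y_i\sim Y_i,\]
such that $x_1y_1$, $x_2y_2$, $x_3y_3$ are pairwise coprime. Let $N(\rb,\sv)$ be the number of solutions with $r_i\mid x_i$ and $n_i\mid y_i$, and put
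\[B=\sum_{\rb,\sv}N(\rb,\sv),\]
the sum running over squarefree $r_i\sim R_i$ and all $s_i\sim S_i$. By the divisor bound, a solution is counted $\lt1$ times in $B$. We abbreviate $r=r_1r_2r_3$, $n=n_1n_2n_3$ and
\begin{gather*}
P=X_1X_2X_3,\quad Q=Y_1Y_2Y_3,\quad R=R_1R_2R_3,\quad S=S_1S_2S_3,\\
T_i=X_iY_i^2,\qquad \Theta=X/\min_iT_i,\qquad \Delta_i=Q/Y_i^3.
\end{gather*}
We always assume that $T_i\le X$ and that the two largest $T_i$ are $\asymp X$. Thus $PQ^2\asymp X^3/\Theta$ and $\Delta_1\Delta_2\Delta_3=1$. The expected size of $B$ is
\[M=\frac{PQ}{XRS}\asymp\frac{X^2}{QRS\Theta}.\]
The triples under consideration are covered by $\lt1$ choices of the parameters, all of which satisfy $M\ll X^{\lambda-1}$. It therefore suffices to bound $B$.

We use three standard facts freely. First, for fixed $k$ and $D\le X^{O(1)}$, the $k$-th power map on $(\ZZ/D\ZZ)^*$, or on its character group, has fibres of size $\lt1$. Secondly, $\lt Z$ integers $m\le X^{O(1)}$ satisfy $\rad(m)\le Z$, see \cite[Prop.~8 and its proof]{Kane} or \cite{dB}. This implies
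\begin{equation}\label{eq:sums}
\sum_{\rb,\sv}\frac1n\lt\frac1S,\qquad \sum_{\rb,\sv}\frac1{rn}\lt\frac1{RS}.
\end{equation}
Thirdly, if a bounded convex region in the plane contains the origin and has area $A$, then the nonzero points of a lattice of determinant $D$ in this region lie on
\begin{equation}\label{eq:rays}
O(1+A/D)
\end{equation}
rays from the origin. (Consider the triangles formed by consecutive rays.)

\section{The four bounds}

The first two bounds come from the two fibrations, as in \cite{Kane}.

\begin{prop}\label{prop:linear}
We have $B\lt M+Q/S$. Each $\yb$ contributes $\lt1+P/(RX)$ to $B$.
\end{prop}
\begin{proof}
Given $\yb$ and $\rb$, the vector $(x_i/r_i)_i$ is a primitive zero of a linear form with coprime coefficients $r_iy_i^2$. By \cite[Lemma~3]{HB84}, there are $O(1+P/(RX))$ such vectors. There are $O(Q/n)$ choices for $\yb$, and we apply \eqref{eq:sums}.
\end{proof}

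\begin{prop}\label{prop:conic}
We have $B\lt P+P^{2/3}Q^{1/3}/R$.
\end{prop}
\begin{proof}
If $u_1,u_2,u_3$ are nonzero and pairwise coprime, the form $\sum u_iv_i^2$ has
\[\ll|u_1u_2u_3|^\ve\bigl(1+V_1V_2V_3/|u_1u_2u_3|\bigr)^{1/3}\]
primitive zeros with $|v_i|\le V_i$. This estimate of Browning and Heath-Brown is recorded in \cite[Lemma~2]{LB}. Fix $\xb$ and $r_i\mid x_i$, and apply it with $u_i=x_ir_i^2$ and $v_i=y_i/r_i$.
\end{proof}

The third bound deals with unbalanced boxes.

\begin{prop}\label{prop:mixed}
For each $i$ we have $B\lt M+SX^2/(Q\Delta_i)$.
\end{prop}
\begin{proof}
Take $i=3$ and fix $\rb,\sv$. There are $O(X_1X_2Y_3/(r_1r_2n_3))$ choices for $x_1,x_2,y_3$. The conditions $n_1\mid y_1$, $n_2\mid y_2$ and $r_3y_3^2\mid x_1y_1^2+x_2y_2^2$ then place the primitive vector $(y_1,y_2)$ in one of $\lt1$ lattices of determinant $n_1n_2r_3y_3^2$.

This vector also lies in a triangle of area $O(Y_1Y_2T_3/X)$ with a vertex at the origin. This is clear if $T_3\asymp X$. Otherwise $T_1\asymp T_2\asymp X$, and it follows from $(y_2/y_1)^2=|x_1/x_2|(1+O(T_3/X))$. Hence \eqref{eq:rays} gives
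\[N(\rb,\sv)\lt\frac{X_1X_2Y_3}{r}+\frac{PQ}{Xrn}.\]
Now sum over $\rb,\sv$ and use $X_1X_2Y_3=T_1T_2/(Q\Delta_3)$.
\end{proof}

The fourth bound is useful when $R$ is large. It rests on an energy estimate.

\begin{lemma}\label{lem:energy}
Let $j,k\in\{1,2,3\}$ and $1\le D,V_i,W_i\le X^{O(1)}$. Put $V=V_1V_2$ and $W=W_1W_2$. Let $\varrho(\gamma)$ count the positive integers $v_i\le V_i$, $w_i\le W_i$ coprime to $D$ with $(v_1/v_2)^j(w_1/w_2)^k\equiv\gamma\pmod D$. Then
\[\sum_{\gamma}\varrho(\gamma)^2\lt VW(1+VW/D).\]
\end{lemma}
\begin{proof}
For a unit $\gamma$, let $\varrho_V(\gamma)$ count the $v_i,v_i'\le V_i$ coprime to $D$ with $v_1v_2'\equiv\gamma v_2v_1'$, and define $\varrho_W$ likewise. Our sum equals $\sum\varrho_V(\gamma)\varrho_W(\gamma')$, taken over $\gamma^j\gamma'^k\equiv1$. Here each of $\gamma,\gamma'$ determines the other up to $\lt1$ choices.

Let $h(\gamma)\ll D^{1/2}$ be the length of a shortest nonzero vector in the lattice $m\equiv\gamma m'\pmod D$. The divisor bound gives $\varrho_V(\gamma)\lt V^2/D+V/h(\gamma)$, and similarly for $W$. Therefore
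\[\varrho_V(\gamma)\varrho_W(\gamma')\lt\frac{V^2}D\varrho_W(\gamma')+\frac{W^2}D\varrho_V(\gamma)+\frac{VW}{h(\gamma)h(\gamma')}.\]
The first two terms contribute $\lt V^2W^2/D$. A vector $(m,m')$ lies in at most $\gcd(m,m',D)$ of the lattices, so $\sum_\gamma h(\gamma)^{-2}\lt1$. By Cauchy--Schwarz, the last term contributes $\lt VW$.
\end{proof}

\begin{prop}\label{prop:energy}
We have
\[B\lt X\Bigl(1+\frac{X}{QR^{1/2}}\Bigr)\Bigl((RS\Theta)^{-1/3}+R^{-1/2}\Bigr).\]
\end{prop}
\begin{proof}
There are $\lt Y_3/S_3$ choices for $r_3,s_3,y_3$. Put $D=r_3y_3^2$, and write $x_i=\pm r_iu_i$ and $y_i=r_iv_i$ for $i=1,2$. Then
\[u_1/u_2\equiv\pm(v_2/v_1)^2(r_2/r_1)^3\pmod D,\]
and these variables and the signs determine the solution. Put $U=X_1X_2/(R_1R_2)$, and note that $U/D\asymp T_1T_2/(RQ^2)$ and $Y_1Y_2/D\asymp\Delta_3/R_3$. Applying Cauchy--Schwarz, and Lemma~\ref{lem:energy} to each side of the congruence, we get
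\begin{align*}
B&\lt\frac{Y_3}{S_3}\Bigl(U\Bigl(1+\frac{X^2}{RQ^2}\Bigr)Y_1Y_2\Bigl(1+\frac{\Delta_3}{R_3}\Bigr)\Bigr)^{1/2}\\
&\ll\Bigl(1+\frac{X}{QR^{1/2}}\Bigr)\Bigl(\Bigl(\frac{T_1T_2}{\Delta_3R_1R_2S_3^2}\Bigr)^{1/2}+\frac X{R^{1/2}}\Bigr).
\end{align*}
The same holds after a cyclic permutation of the indices. The product of the three versions of $(T_1T_2/(\Delta_3R_1R_2S_3^2))^{1/2}$ is $T_1T_2T_3/(RS)\asymp X^3/(RS\Theta)$, and we choose the smallest.
\end{proof}

\section{The incidence bound}

The following is the main new estimate.

\begin{prop}\label{prop:main}
Let $\mu\ge1$ and $1\le\Omega\le\Theta$. Put $L_i=\mu Q^{1/2}/Y_i$ and $L=\min_iL_i$. Suppose that
\[P\le RX,\qquad \mu^2\ge Q/X,\qquad L\ge X^{1/10},\qquad \max_iL_i\le L^2,\qquad \mu^4RS^2\Omega\le L.\]
Then
\[B\lt\frac{X^2}{QRS\Omega}+\frac Q{\mu^2}+XRS\mu^2\Bigl(\frac\Omega L\Bigr)^{1/2}.\]
\end{prop}

We keep these hypotheses throughout the section. Relabel the indices so that $L_3=L$, and put $\Lambda=\mu Q^{1/2}$. Note that $L_1L_2L=\mu^3Q^{1/2}$.

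We call a primitive vector $\lb\in\ZZ^3$ with $\lb\cdot\yb=0$ \emph{good} for the solution $(\xb,\yb)$ if
\[\ell_1y_1,\ \ell_2y_2\sim\Lambda,\quad \ell_3\text{ is odd},\quad \gcd(\ell_1\ell_2\ell_3,y_1y_2y_3)=1,\quad \gcd(\ell_i,x_i)=1\ \text{ for all } i.\]
In this case the $\ell_i$ are pairwise coprime, $|\ell_i|\asymp L_i$ and $\ell_3<0$.

\begin{lemma}\label{lem:good}
Fix a small $\ve>0$. Apart from $O(X^{3\ve}Q/\mu^2)$ values of $\yb$, every solution has $\gg X^{-\ve}\mu^2$ good vectors.
\end{lemma}
\begin{proof}
The pairs $(m_1,m_2)=(\ell_1y_1,\ell_2y_2)$ with $\lb\cdot\yb=0$ form the lattice given by $y_1\mid m_1$, $y_2\mid m_2$, $y_3\mid m_1+m_2$. Its determinant is $\asymp Q$. Suppose that it has a nonzero vector of length at most $X^\ve Q/\Lambda$. Since $Y_iY_j\ge LQ/\Lambda$ for $i\ne j$, none of $m_1,m_2,m_1+m_2$ vanishes. By the divisor bound, this happens for $O(X^{3\ve}Q^2/\Lambda^2)$ values of $\yb$, which we discard. For all other $\yb$, a reduced basis satisfies $|b_1|\le|b_2|\ll\Lambda X^{-\ve}$.

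If $p$ is odd or $p\mid y_1y_2y_3$, there is a vector $\lb$ in $\yb^\perp$ with $p\nmid\ell_1\ell_2\ell_3$. If all $y_i$ are odd, pick $j\in\{1,2\}$ with $x_j$ odd; there is a vector in which only $\ell_j$ is even. Let $W\le X^{\ve/3}$ be the product of the primes up to $w=\frac\ve4\log X$. We can thus fix a residue class of the lattice modulo $W$ in which all the conditions hold at the primes $p\le w$.

Put $K_i=\Lambda/(W|b_i|)$, so that $K_1\ge K_2\gg X^{2\ve/3}$. Our class has $\asymp K_1K_2\asymp\mu^2/W^2$ points $k_1b_1+k_2b_2$ in $[\Lambda,2\Lambda)^2$, and these have $k_i\ll WK_i$. There are $O(\log X/\log w)$ primes $p>w$ dividing $\prod x_iy_i$. For each of them, $p\mid\ell_1\ell_2\ell_3$ holds at $O(K_1K_2/p+K_1)$ points. The number of imprimitive points is
\[\ll K_1+\sum_{w<p\ll WK_2}\Bigl(1+\frac{K_1}p\Bigr)\Bigl(1+\frac{K_2}p\Bigr).\]
Altogether we lose only $o(K_1K_2)$ points.
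\end{proof}

We say that $\phi\colon\ZZ/q\ZZ\to[0,\infty)$ has \emph{size} $A$ if its sum over any residue class modulo any $d\mid q$ is $O(1+A/d)$.

\begin{lemma}\label{lem:incidence}
Let $\phi,\psi$ have sizes $A,A'\gg1$, and let $\omega\ge0$ be a function on $(\ZZ/q\ZZ)^*\times\ZZ/q\ZZ$. Then
\[\sum_{a,b,t}\omega(a,b)\phi(t)\psi(at+b)\ll q^\ve\Bigl(\frac{AA'}q\|\omega\|_1+(qAA')^{1/2}\|\omega\|_2\Bigr).\]
\end{lemma}
\begin{proof}
In terms of Ramanujan sums, the left side is $\sum_{d\mid q}I_d$, where
\[I_d=\frac1q\sum_{a,b,t,u}\omega(a,b)\phi(t)\psi(u)c_d(at+b-u).\]
Suppose that $d\le\max(A,A')$. For $k\mid d$ and fixed $a,b$, the pairs $(t,u)$ with $k\mid at+b-u$ have total weight $O(AA'/k)$. Since $|c_d(m)|\le\sum_{k\mid(d,m)}k$, we get $I_d\ll q^\ve AA'\|\omega\|_1/q$.

Suppose that $d>\max(A,A')$, and let $\phi_d,\psi_d,\omega_d$ be the push-forwards modulo $d$. Then $\|\phi_d\|_2^2\ll A$, $\|\psi_d\|_2^2\ll A'$ and $\|\omega_d\|_2\le(q/d)\|\omega\|_2$. Taking unnormalized Fourier transforms modulo $d$ (in $b$ for $\omega_d$), we have
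\[I_d=\frac1q\sum_{a,h\in(\ZZ/d\ZZ)^*}\widehat{\omega_d}(a,h)\widehat{\phi_d}(ah)\widehat{\psi_d}(-h).\]
Cauchy--Schwarz and Parseval give
\[|I_d|\le q^{-1}d^{3/2}\|\omega_d\|_2\|\phi_d\|_2\|\psi_d\|_2\ll(dAA')^{1/2}\|\omega\|_2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $\rb,\sv$, and let $N^*$ be the number of $(\xb,\yb,\lb)$ such that $(\xb,\yb)$ is counted by $N(\rb,\sv)$ and $\lb$ is good for it. We will show that
\begin{equation}\label{eq:goal}
N^*\lt\frac{\mu^2X^2}{Qrn\Omega}+\mu^4X\Bigl(\frac\Omega L\Bigr)^{1/2}.
\end{equation}
This is enough. Indeed, as $P\le RX$, Proposition~\ref{prop:linear} shows that each exceptional $\yb$ in Lemma~\ref{lem:good} contributes $\lt1$ to $B$. For the other solutions, divide \eqref{eq:goal} by $X^{-\ve}\mu^2$ and sum over the $O(RS)$ pairs $\rb,\sv$, using \eqref{eq:sums}.

Until the last step, we also fix $q=-\ell_3\asymp L$. It is odd and coprime to $n$.

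\medskip
\emph{Step 1: A second point.} For $\{i,j,k\}=\{1,2,3\}$, put
\[z_i=\frac{x_ky_k\ell_i\ell_j+x_jy_j\ell_i\ell_k-x_iy_i\ell_j\ell_k}{y_jy_k}.\]
Modulo $y_k$, the numerator times $y_i$ is congruent to $-\ell_j\ell_k(x_iy_i^2+x_jy_j^2)\equiv0$. The same holds modulo $y_j$, so $z_i\in\ZZ$. Expanding, we find that
\begin{equation}\label{eq:z}
\lb\cdot\zb=0,\qquad y_iz_j+y_jz_i=2x_k\ell_i\ell_j,\qquad z_i\ll ZY_i,\quad\text{where } Z=\mu^2X/Q.
\end{equation}
As $\lb$ is good, the three numbers $x_k\ell_i\ell_j$ have no common factor, so $\gcd(z_1,z_2,z_3)$ divides $2$. A common divisor of $z_1,z_2$ divides $2x_3\ell_1\ell_2$. It is therefore coprime to $q$ and divides $z_3$. Hence $\gcd(z_1,z_2)\mid2$.

\medskip
\emph{Step 2: A factorization.} The lattice $\Gamma=\{u\in\ZZ^2:\ell_1\ell_2\mid y_1u_2-y_2u_1\}$ has index $\ell_1\ell_2$. By \eqref{eq:z}, it contains $(y_1,y_2)$ and $(-z_1,z_2)$. Choose a basis of $\Gamma$, depending only on $\Gamma$, which is reduced once the two coordinates are divided by $L_2$ and $L_1$. Its basis vectors are the columns of a matrix $E$, and we can arrange that
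\begin{equation}\label{eq:E}
\det E=\ell_1\ell_2,\qquad E=\diag(L_2,L_1)\,E_0\diag(\nu^{-1},\nu),
\end{equation}
where $E_0$ and $E_0^{-1}$ have bounded entries and $\nu$ is a power of two. There are $O(\log X)$ values of $\nu$, and we fix one.

Regard the rows $e_1,e_2$ of $E$ as linear forms. There are $v,w\in\ZZ^2$ with
\[e_1(v)=y_1,\quad e_2(v)=y_2,\qquad e_1(w)=-z_1,\quad e_2(w)=z_2.\]
The vector $v$ is primitive, and so is $w$ or $w/2$. The rows $e_1,e_2$ are primitive too, since $\gcd(y_1y_2,\det E)=1$. By \eqref{eq:z}, the data $K=(\ell_1,\ell_2,E)$, $v$, $w$ determine $(\xb,\yb,\lb)$.

Let $\mathcal K$ be the set of all $K$ that occur. After a change of basis in $\mathrm{SL}_2(\ZZ)$, we have
\begin{equation}\label{eq:normal}
e_1=(1,0),\qquad e_2=(k,\ell_1\ell_2),\qquad 0\le k<\ell_1\ell_2,
\end{equation}
and $\ell_1,\ell_2,k$ determine $K$. Hence $\#\mathcal K\ll(L_1L_2)^2$.

\medskip
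\emph{Step 3: A line modulo $q$.} Put $f=\ell_1e_1+\ell_2e_2$ and $g=-\ell_1e_1+\ell_2e_2$. Then $f\wedge g=2(\ell_1\ell_2)^2$ is coprime to $q$, and
\[f(v)=qy_3,\quad g(w)=qz_3,\quad g(v)=qy_3-2\ell_1y_1,\quad f(w)=qz_3-2\ell_1z_1.\]
Since $q\mid y_1z_3+y_3z_1$ by \eqref{eq:z}, it follows that
\begin{equation}\label{eq:beta}
\beta(v,w):=f(v)f(w)+g(v)g(w)\equiv0\pmod{q^2}.
\end{equation}

The kernels of $f$ and $g$ modulo $q$ split $(\ZZ/q\ZZ)^2$ into two cyclic summands. We call this ordered pair of summands the \emph{plane} of $K$. There are $\lt q^2$ planes. For each plane, fix a basis $v_0,w_0$ of $(\ZZ/q^2\ZZ)^2$ lifting generators of the two summands. Up to unit multiples,
\[v\equiv v_0+qt\,w_0,\qquad w\equiv w_0+qu\,v_0\pmod{q^2}\]
for unique $t,u\in\ZZ/q\ZZ$. The numbers $g(v_0)$ and $f(w_0)$ are units, and $q\mid\beta(v_0,w_0)$. So \eqref{eq:beta} becomes
\begin{equation}\label{eq:line}
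u\equiv-a^2t+b\pmod q,\qquad a=\frac{f(w_0)}{g(v_0)},\quad b=-\frac{\beta(v_0,w_0)/q}{g(v_0)^2}.
\end{equation}
Here $a$ and $b$ depend only on $K$.

\medskip
\emph{Step 4: The lines are essentially distinct.} Let $\mathcal E$ be the number of pairs $K,K'\in\mathcal K$ with the same plane and the same $a,b$ modulo $q$. We claim that
\begin{equation}\label{eq:energy}
\mathcal E\lt(L_1L_2/L)^4.
\end{equation}

For such a pair, write $f'\equiv\alpha f+q\gamma g$ and $g'\equiv\alpha'g+q\gamma'f$ modulo $q^2$, with units $\alpha,\alpha'$. As the values of $a$ agree, $\alpha\equiv\alpha'\pmod q$. Therefore
\[\beta'(v_0,w_0)\equiv\alpha^2\beta(v_0,w_0)+q\alpha(\gamma+\gamma')f(w_0)g(v_0)\pmod{q^2}.\]
As the values of $b$ agree, $q\mid\gamma+\gamma'$. Put $\zeta=(\alpha+\alpha')/2$. Forming $f'-g'$ and $f'+g'$, we obtain
\[\ell_1'e_1'\equiv\zeta\ell_1e_1+q\gamma_1e_2,\qquad \ell_2'e_2'\equiv\zeta\ell_2e_2+q\gamma_2e_1\pmod{q^2}\]
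for some $\gamma_1,\gamma_2$. Taking determinants gives $(\ell_1'\ell_2')^2\equiv(\zeta\ell_1\ell_2)^2$, and so
\begin{equation}\label{eq:wedges}
\begin{gathered}
(e_1'\wedge e_2)^2\equiv(\ell_1\ell_2')^2,\qquad (e_1\wedge e_2')^2\equiv(\ell_1'\ell_2)^2\pmod{q^2},\\
e_1\wedge e_1'\equiv e_2\wedge e_2'\equiv0\pmod q.
\end{gathered}
\end{equation}

Suppose first that $e_1\wedge e_1'$ and $e_2\wedge e_2'$ are nonzero, and fix $\ell_1,\ell_2,\ell_1',\ell_2'$. By \eqref{eq:E}, both $e_1'\wedge e_2$ and $e_1\wedge e_2'$ are $O(L_1L_2)$. By \eqref{eq:wedges}, each of them takes $\lt L_1L_2/L^2$ values. The Plücker relation
\[(e_1\wedge e_1')(e_2\wedge e_2')=\ell_1\ell_2\ell_1'\ell_2'-(e_1'\wedge e_2)(e_1\wedge e_2')\]
then leaves $\lt1$ choices for the two factors on its left.

Once all these determinants are known, $E$ determines $E'$. To count the matrices $E$, use the coordinates \eqref{eq:normal} and write $e_j'=(m_j,m_j')$. We know $m_j'=e_1\wedge e_j'$, and we know $e_j'\wedge e_2\equiv-km_j'\pmod{\ell_1\ell_2}$. Since $\gcd(m_1',m_2')$ divides $\det E'=\ell_1'\ell_2'$, there are at most $\gcd(\ell_1\ell_2,\ell_1'\ell_2')$ values of $k$. The sum of this quantity over $\ell_1,\ell_2,\ell_1',\ell_2'$ is $\lt(L_1L_2)^2$. So these pairs contribute $\lt(L_1L_2/L)^4$.

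Suppose next that $e_1\wedge e_1'=0$, and fix $K$. Then $e_1'=\pm e_1$, and \eqref{eq:wedges} gives $\ell_2'^2\equiv\ell_2^2\pmod{q^2}$. As $L_2\le L^2$, there are $\lt1$ values of $\ell_2'$. The primitive vector $e_2'$ lies in a box of area $O(L_1^2)$. It also satisfies $\ell_2'\mid e_1\wedge e_2'$ and $q\mid e_2\wedge e_2'$, which define a lattice of determinant $q\ell_2'$. By \eqref{eq:rays}, the number of choices for $e_2'$ is
\[\ll1+\frac{L_1^2}{LL_2}\ll\frac{(L_1L_2)^2}{L^4},\]
and $e_2'$ determines $\ell_1'$. Summing over $K$ gives an acceptable bound. The case $e_2\wedge e_2'=0$ is symmetric, and \eqref{eq:energy} follows.

\medskip
\emph{Step 5: Cells.} We now separate $K$ from $v,w$ in the remaining conditions. The conditions $n_i\mid y_i$ give $n_1\mid e_1(v)$, $n_2\mid e_2(v)$ and $n_3\mid f(v)$. From $r_i\mid x_i$, $r_i\mid y_i$ and \eqref{eq:z}, we get
\[r_1\mid\ell_1z_1+2\ell_2z_2,\qquad r_2\mid2\ell_1z_1+\ell_2z_2,\qquad r_3\mid\ell_1z_1-\ell_2z_2.\]
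Since $\gcd(\ell_1\ell_2,n)=1$, it follows that $v\in\Gamma_1$ and $w\in\Gamma_2$, where $\Gamma_1,\Gamma_2$ are lattices of index $n$ and $r$ which depend only on $K$.

Put $V=L/\mu^2=Y_1/L_2=Y_2/L_1$, and
\[\tilde v=V^{-1}\diag(\nu^{-1},\nu)v,\qquad \tilde w=(VZ)^{-1}\diag(\nu^{-1},\nu)w.\]
Then $E_0\tilde v=(y_1/Y_1,y_2/Y_2)$ and $E_0\tilde w=Z^{-1}(-z_1/Y_1,z_2/Y_2)$. Hence $|\tilde v|\asymp1$ and $|\tilde w|\ll1$. Choose $k$ with $T_k\le X/\Omega$. By \eqref{eq:z},
\[\frac{y_iz_j+y_jz_i}{ZY_iY_j}\ll\frac1\Omega.\]
Eliminate $y_3,z_3$ by means of $\lb\cdot\yb=\lb\cdot\zb=0$. Since $|\ell_i|Y_i\asymp\Lambda$ for all $i$, the left side becomes a bilinear form in $\tilde v,\tilde w$ with bounded coefficients and determinant $\gg1$, depending only on $K$. So if the direction of $\tilde v$ is known up to $O(1/\Omega)$, then $\tilde w$ lies in a strip of width $O(1/\Omega)$ around a known line through the origin.

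Fix a large constant $C$, and take $\lceil\Omega\rceil$ rectangles centred at the origin, with sides $C$ and $C/\Omega$ and with equally spaced directions. For each $K$, the pairs $(\tilde v,\tilde w)$ are then covered by $O(\Omega)$ products $\mathcal R_1\times\mathcal R_2$ of two of these rectangles.

A \emph{cell} consists of a plane, lattices $\Gamma_1,\Gamma_2$ of index $n$ and $r$, and two of the rectangles. There are $\lt L^2nr\Omega^2$ cells, and we have attached each $K$ to $O(\Omega)$ of them.

Given a cell, let $\phi(t)$ count the primitive $v\in\Gamma_1$ with $\tilde v\in\mathcal R_1$ which are unit multiples of $v_0+qtw_0$ modulo $q^2$. Define $\psi(u)$ in the same way for $w$, allowing $w$ or $w/2$ to be primitive. Fixing $t$ modulo $d\mid q$ places $v$ in a lattice of determinant $nqd$, and similarly for $w$. By \eqref{eq:rays}, the functions $\phi$ and $\psi$ have sizes
\[A=\frac{V^2}{\Omega nq}\asymp\frac L{\mu^4n\Omega},\qquad A'=\frac{V^2Z^2}{\Omega rq}\asymp\frac{LX^2}{Q^2r\Omega}.\]
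Since $n\ll RS^2$ and $Z\ge1$, our hypotheses give $A'\ge A\gg1$.

\medskip
\emph{Step 6: Summation.} For each cell, let $\omega$ count the attached $K$ according to their line \eqref{eq:line}. The slope $-a^2$ determines $a$ up to $\lt1$ choices. Hence
\[\sum_{\text{cells}}\|\omega\|_1\ll\Omega(L_1L_2)^2,\qquad \sum_{\text{cells}}\|\omega\|_2^2\lt\Omega\mathcal E.\]
Apply Lemma~\ref{lem:incidence} in each cell and Cauchy--Schwarz over the cells, and sum over $\nu$ and the $O(L)$ values of $q$. With \eqref{eq:energy}, this gives
\[N^*\lt\Omega(L_1L_2)^2AA'+L\Bigl(LAA'\cdot L^2nr\Omega^2\cdot\Omega\frac{(L_1L_2)^4}{L^4}\Bigr)^{1/2}.\]
Inserting $AA'\asymp L^2X^2/(\mu^4Q^2nr\Omega^2)$ and $L_1L_2L=\mu^3Q^{1/2}$, we arrive at \eqref{eq:goal}.
\end{proof}

\section{The endgame}

Write $Q=X^{1+\kappa}$, $R=X^\rho$, $S=X^\sigma$ and $\Theta=X^\vartheta$, where $\rho,\sigma,\vartheta\ge0$. Then
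\[P\asymp X^{1-2\kappa-\vartheta},\qquad M\asymp X^{1-\kappa-\rho-\sigma-\vartheta}.\]
Let $\delta>0$. Propositions~\ref{prop:linear} and~\ref{prop:conic} give
\begin{equation}\label{eq:target}
B\lt M+X^{1-\delta}
\end{equation}
unless $P\le RX$ and
\begin{gather}
\sigma<\kappa+\delta,\label{eq:c1}\\
2\kappa+\vartheta<\delta\quad\text{or}\quad \kappa+\rho+\tfrac23\vartheta<\delta.\label{eq:c2}
\end{gather}
We assume this from now on, so that $|\kappa|<\delta$. If $\rho\ge2\delta$, then $X\le QR^{1/2}$. Thus Proposition~\ref{prop:energy} gives \eqref{eq:target} unless
\begin{equation}\label{eq:c3}
\rho<2\delta\quad\text{or}\quad\rho+\sigma+\vartheta<3\delta,
\end{equation}
which we also assume.

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
The inequalities above imply $\kappa+\rho+\sigma+\vartheta<4\delta$. This is clear if $\rho+\sigma+\vartheta<3\delta$. Otherwise $\rho<2\delta$, and we use \eqref{eq:c1} and \eqref{eq:c2}, noting that the sum equals $(\sigma-\kappa)+(2\kappa+\vartheta)+\rho$ and is at most $(\sigma-\kappa)+2(\kappa+\rho+\frac23\vartheta)$. For $\delta<(2-\lambda)/4$, this contradicts $M\ll X^{\lambda-1}$. So \eqref{eq:target} holds for all such $\delta$, and the theorem follows.
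\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mazur}]
We prove \eqref{eq:target} with $\delta=1/63$. We will apply Proposition~\ref{prop:main} with $\mu^2=X^{\kappa+\delta}$, so that $Q/\mu^2=X^{1-\delta}$.

Suppose that $\Delta_i\le X^\tau$ for all $i$, where $\tau\le2\delta$. Since $L_i=\mu Q^{1/6}\Delta_i^{1/3}$ and $\Delta_1\Delta_2\Delta_3=1$, we have
\[L\ge\mu X^{(1+\kappa)/6-2\tau/3}\ge\mu X^{9\delta},\qquad \max_iL_i\le LX^\tau.\]
So all hypotheses of Proposition~\ref{prop:main} hold if $\mu^3RS^2\Omega\le X^{9\delta}$. Its last term is then at most $RS\Omega^{1/2}X^F$, where
\[F=\tfrac{11}{12}+\tfrac23\kappa+\tfrac34\delta+\tfrac13\tau.\]
Note that $\frac{11}{12}+\frac{17}4\delta=1-\delta$.

\medskip
\emph{Case 1: $\kappa+\rho\ge\delta$.} Here \eqref{eq:c2} gives $\kappa<\delta/2$, and \eqref{eq:c3} gives $\rho<3\delta$. Replacing all $S_i$ by $1$ only removes conditions on the solutions, so it suffices to show that $B\lt X^{1-\delta}$ when $S=1$. Then $M\ll X^2/(QR)\le X^{1-\delta}$. By Proposition~\ref{prop:mixed}, we may take $\tau=\delta-\kappa$.

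Choose $\Omega=1$. We have $\mu^3R\le X^{6\delta}$, so Proposition~\ref{prop:main} applies. Its first term is at most $X^{1-\delta}$, and its last term has exponent at most
\[\rho+F=\tfrac{11}{12}+\rho+\tfrac13\kappa+\tfrac{13}{12}\delta\le\tfrac{11}{12}+\tfrac{17}4\delta.\]

\emph{Case 2: $\kappa+\rho<\delta$.} Here \eqref{eq:c1} gives $\rho+\sigma<2\delta$. Since $\kappa>-\delta$, either alternative in \eqref{eq:c2} gives $\vartheta<\frac32(\delta-\kappa)$. By Proposition~\ref{prop:mixed} and \eqref{eq:c1}, we may take $\tau=2\delta$.

Choose $\Omega=\Theta$. We have $\mu^3RS^2\Theta\le X^{7\delta}$, so Proposition~\ref{prop:main} applies. Its first term is $O(M)$, and its last term has exponent at most
\[2\delta+\tfrac34(\delta-\kappa)+F=\tfrac{11}{12}+\tfrac{25}6\delta-\tfrac1{12}\kappa\le\tfrac{11}{12}+\tfrac{17}4\delta.\]

This proves \eqref{eq:target}, and hence the upper bound. The lower bound follows from \cite[Thm.~1]{Kane}, which provides $\gg X^{\lambda-1}(\log X)^{-2}$ triples with $\rad(m)\le m^{\lambda/3}$ for each $m\in\{a,b,c\}$.
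\end{proof}

\section{Small exponents}

To prove Theorem~\ref{thm:small}, we distinguish two kinds of terms. A term that is divisible by a high power of a small number provides a large modulus at little cost. Any other term is essentially a product of boundedly many prime powers.

For the second kind, we combine the determinant method with the Brownawell--Masser theorem, as Browning and Verzobio~\cite{BV} do for equations in three variables. We need the following two results.

\begin{enumerate}
\item[(D)] (Broberg \cite[Thm.~1]{Broberg}, Salberger \cite[\S3]{Salberger}.) Let $Z\subset\mathbb P^k$ be a geometrically irreducible variety over $\QQ$ of dimension $l\ge1$ and degree $d$. Its rational points of height at most $H$ lie on $O_{k,d,\ve}(H^{(l+1)d^{-1/l}+\ve})$ hypersurfaces of degree $O_{k,d,\ve}(1)$, none of which contains $Z$.
\item[(BM)] (Brownawell and Masser \cite{BM}.) Let $f_1+\dots+f_m=1$ be rational functions on a smooth projective complex curve of genus $g$, with no vanishing subsum and with all zeros and poles in a finite set $\Sigma$. Then $\deg f_i\ll_m g+\#\Sigma$.
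\end{enumerate}

\begin{lemma}\label{lem:rigid}
Given $m,J,C\in\NN$ and $\eta>0$, there is an $E$ with the following property. Let $\alpha_1,\dots,\alpha_m,h$ be nonzero integers, and let $e_{ij}\ge E$ for $1\le i\le m$ and $1\le j\le J_i\le J$. Consider the solutions of
\[\sum_{i=1}^m\alpha_iu_i\prod_{j}p_{ij}^{e_{ij}}=h\]
in integers $1\le u_i\le H^C$ and primes $p_{ij}\in(H^\eta,H]$ for which no subsum on the left vanishes. Then the tuple $(p_{ij})$ takes $O(H^\eta)$ values. The implied constant depends only on $m,J,C,\eta$ and the $e_{ij}$.
\end{lemma}
\begin{proof}
The equation defines a hypersurface in $\mathbb A^k$, where $k\le m(J+1)$. Choose $d_0$ with $Ckd_0^{-1/k}<\eta/k$. Starting from the components of the hypersurface, we cut down every irreducible variety of degree greater than $d_0$. If it is defined over $\QQ$, we use (D). If not, we intersect it with a Galois conjugate. After at most $k$ rounds, the solutions are covered by $O(H^\eta)$ irreducible subvarieties $Z$ of the hypersurface, each of degree at most $d_0$. It suffices to show that each $Z$ gives $O(1)$ tuples $(p_{ij})$.

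Suppose that $Z$ has positive dimension and contains a solution. Then no coordinate and no subsum vanishes identically on $Z$. Consider the normalization of a general linear curve section of the projective closure of $Z$. It has genus at most $d_0^2$, and the zeros and poles of the coordinates form a set $\Sigma$ of size at most $(k+1)d_0$. Taking the divisor of a monomial defines a linear map $\Phi\colon\ZZ^k\to\ZZ^\Sigma$ whose matrix has entries bounded by $d_0$.

Let $\eb_i\in\ZZ^k$ be the exponent vector of the $i$-th term. By (BM), $\Phi(\eb_i)$ is bounded in terms of $m,k,d_0$. So there are only finitely many possibilities for the pair $(\Phi,\Phi(\eb_i))$. Hence there is an $\eb_i'\in\ZZ^k$ with $\Phi(\eb_i')=\Phi(\eb_i)$ and $\|\eb_i'\|_1\le E_0$, where $E_0$ depends only on $m,J,C,\eta$. The monomial with exponent $\eb_i-\eb_i'$ has no zeros or poles on the general curve section, so it is constant on $Z$.

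For two solutions on $Z$, the ratio of their $i$-th terms therefore has numerator and denominator at most $H^{CE_0}$. If a prime occurred among the $p_{ij}$ in the $i$-th term of only one of them, we would get $H^{\eta E}\le H^{C(E_0+1)}$. For $E>C(E_0+1)/\eta$, all solutions on $Z$ thus use the same primes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $\eta\in(0,1/2)$ and $J=\lceil1/\eta\rceil$. Put $C_0=1$. Choose integers $C_{i+1}\ge(C_i+3)/\eta$ such that Lemma~\ref{lem:rigid} holds with $C=C_i$ and $E=C_{i+1}$, both for $m=2$ and for $m=J$. Let $\lambda<1/(2C_J+1)$ and $H=X^\lambda$. We show that there are $\lt H^{1/3+O(\eta)}$ triples with $X/2<c\le X$ and $\rad(abc)\le H$. The constants in exponents $O(\eta)$ are absolute, so this proves the theorem.

Reorder $a,b,-c$ as $t_1,t_2,t_3$. After a dyadic decomposition, we may assume that $\rad(t_i)\sim H^{\nu_i}$, where $\nu_1\ge\nu_2\ge\nu_3\ge0$ and $\nu_1+\nu_2+\nu_3\le1$. For each triple there is an $i<J$ such that the primes whose exponent in $abc$ lies strictly between $C=C_i$ and $E=C_{i+1}$ have product at most $H^\eta$. We fix this $i$.

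Call a term $t$ \emph{loose} if the primes $p\le H^\eta$ with $p^E\mid t$ have product greater than $H^\eta$. Then $t$ is divisible by $D=d^E$ for some $d\in(H^\eta,H^{2\eta}]$, and $D>H^{C+3}$. Otherwise call $t$ \emph{rigid}. In that case
\[t=\alpha u\prod_jp_j^{e_j},\qquad \rad(\alpha)\le H^{2\eta},\quad 1\le u\le H^C,\]
with at most $J$ primes $p_j\in(H^\eta,H]$ and with $E\le e_j\le1/(\lambda\eta)$. At the cost of a factor $\lt H^{O(\eta)}$, we fix the type of each term, the modulus $D$ for each loose term, and $\alpha$ and the exponents for each rigid term. Let $N$ be the number of remaining triples. We prove three bounds.

\medskip
\emph{(i) If $t_k$ is loose, then $N\lt H^{(1-\nu_k)/2+O(\eta)}$.} Put $I=\lceil1/(\lambda\eta)\rceil$. In each of the other two terms, the part composed of primes with exponent greater than $I$ has radical at most $H^\eta$, and we fix it. Grouping the other primes by their exponent, we are left with $2I$ variables $v_l$, occurring with exponents $k_l\le I$. We may assume that $v_l\sim V_l$, where $\prod V_l\ll H^{1-\nu_k}$.

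The two terms sum to zero modulo $D$. By orthogonality, the number of choices for the $v_l$ is at most
\[\frac1{\varphi(D)}\sum_{\chi\bmod D}\ \prod_l\Bigl|\sum_{v\sim V_l}\chi^{k_l}(v)\Bigr|.\]
Put $m_l=\min(2I,\lfloor\log D/\log 2V_l\rfloor)$. Since $D>H^4$, we have
\[\sum_l\frac1{2m_l}\le\frac12+\sum_l\frac{\log2V_l}{\log D}\le1.\]
A product of $m_l$ integers $v\sim V_l$ is less than $D$. So by the divisor bound, the $2m_l$-th power of the $l$-th factor has mean value $\lt V_l^{m_l}$. Hölder's inequality now gives the bound $\lt\prod V_l^{1/2}$.

\medskip
\emph{(ii) If the two terms other than $t_k$ are rigid, then $N\lt H^{\nu_k+\eta}$.} There are $\lt H^{\nu_k}$ values of $t_k$. For each of them, Lemma~\ref{lem:rigid} with $m=2$ leaves $O(H^\eta)$ choices for the primes $p_j$ in the other two terms. It remains to solve $Au+A'u'=-t_k$ with $1\le u,u'\le H^C$. Here $\gcd(A,A')=1$ and $\max(|A|,|A'|)\ge X/(4H^C)>H^C$, so there is at most one solution.

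\medskip
\emph{(iii) If $t_1$ is rigid and $t_2,t_3$ are loose, then $N\lt H^{\nu_2+2\eta}$.} We count paths, as in the proof of the even cycle theorem \cite{BS}. Form the bipartite graph whose vertices are the values of $t_2$ and of $t_3$, and whose edges are the $N$ triples. It has $N_0\lt H^{\nu_2}$ vertices. It contains a nonempty subgraph of minimum degree at least $G=N/N_0$, and we may assume that $G>2^{J+1}$.

Consider walks $v_0,\dots,v_J$ in this subgraph, starting from a fixed vertex. The $l$-th edge has $t_1$-value $t^{(l)}=-v_{l-1}-v_l$, so
\[\sum_{l=1}^J(-1)^lt^{(l)}=v_0-(-1)^Jv_J.\]
Different edges at a vertex have different $t_1$-values. At each step, at most $2^J$ choices therefore create a vanishing subsum on the left, and at least $(G/2)^J$ walks have none.

Given $v_J$, Lemma~\ref{lem:rigid} leaves $O(H^\eta)$ choices for the primes $p_j$ in all the $t^{(l)}$ of such a walk. These determine the walk step by step. Indeed, $t^{(l)}\equiv-v_{l-1}\pmod D$, where $D>H^C$ is the modulus dividing $v_l$, and this fixes the factor $u$ of $t^{(l)}$. Hence $G^J\lt H^{1+\eta}$, and so $G\lt H^{2\eta}$.

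\medskip
If $t_1$ is loose, (i) gives the exponent $(1-\nu_1)/2$. Its proof in fact gives $(\nu_2+\nu_3)/2$, since $\prod V_l\ll H^{\nu_2+\nu_3}$, and this is at most $1/3$. If $t_1$ and $t_2$ are rigid, (ii) gives the exponent $\nu_3\le1/3$. Finally, suppose that $t_1$ is rigid and $t_2$ is loose. Then (i) gives the exponent $(1-\nu_2)/2$, while (ii) or (iii) gives $\nu_2$. The smaller of these is at most $1/3$.
\end{proof}

\end{document}
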